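# Patterson–Sullivan distributions up to the walls of the Weyl chamber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Hilgert and Schröder proved that Patterson–Sullivan and Wigner distributions on a compact locally symmetric space have the same limits, provided the spectral parameters are purely imaginary and stay at bounded distance from a regular ray. We prove a uniform estimate whose error is the reciprocal of the distance to the walls, and a complete explicit expansion. We also attach Patterson–Sullivan distributions to every proper standard parabolic subgroup and compute their total mass exactly. They represent every lifted quantum limit of joint eigenfunctions, including singular and non-tempered ones.

## 1. Introduction

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre. Let $\mathfrak g=\mathfrak k+\mathfrak p$ be the Cartan decomposition, $M=Z_K(A)$, and $\Gamma$ a torsion-free cocompact lattice. Put $Y=\Gamma\backslash G$ and $X_\Gamma=Y/K$, and let $R$ denote right translation. The Killing form $\langle\,,\rangle$, extended bilinearly, identifies $\mathfrak a$ and $\mathfrak p$ with their duals. For $\theta\in\mathfrak a$ define
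$$\Phi_\theta:Y\to T^*X_\Gamma=Y\times_K\mathfrak p,\qquad y\mapsto[y,\theta].$$
An *eigenfunction* is an $L^2$-normalized joint eigenfunction of the invariant differential operators on $X_\Gamma$, viewed as a function on $Y$.

### 1.1 Known results

Anantharaman and Zelditch [AZ1, AZ2] introduced Patterson–Sullivan distributions on compact hyperbolic surfaces and proved that they are asymptotic to Wigner distributions. This was extended to rank one in [HS] and to convex-cocompact surfaces in [DP]. In rank one, Guillarmou, Hilgert and Weich [GHW] wrote these distributions as products of resonant and co-resonant states. They also proved a pairing formula for the total mass, extending [AZ1, DFG].

In higher rank, the best result I know of is still the main theorem of Hansen, Hilgert and Schröder [HHS]; see the survey [Hi, §4.1.4]. Suppose that eigenfunctions $\varphi_h,\varphi'_h$ have parameters $i\nu_h,i\nu_h'$ with
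$$h\nu_h=\theta+O(h),\qquad h\nu'_h=\theta'+O(h),$$
where $\theta,\theta'$ lie in the open positive chamber. Suppose that the Wigner distributions $a\mapsto(\mathrm{Op}_h(a)\varphi_h,\varphi_h')$ converge to a lifted quantum limit $\omega$. Then, for an explicit function $\kappa$,
$$\omega=\kappa(w_0\theta')\lim_{h\to0}(2\pi h)^{\dim N/2}(\Phi_\theta)_*PS_h .\tag{1.1}$$

Silberman and Venkatesh [SV] constructed $A$-invariant lifts of quantum limits in regular directions. Silberman [Si] treated singular directions $\theta$. For simple $G$, his lift is invariant under the subgroup of $A$ fixed by the stabilizer of $\theta$ in the Weyl group.

### 1.2 Definitions

Let $\Sigma\supset\Sigma^+\supset\Pi$ be the restricted, positive and simple roots, with multiplicities $m_\alpha$, half-sum $\rho$ and Weyl group $\mathsf W$. Write $g\in\mathsf k(g)e^{H(g)}N$. Compact groups carry probability Haar measure.

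An eigenfunction has *parameter* $\lambda=\sigma+i\nu$ if it has the same eigenvalues as $g\mapsto e^{-(\lambda+\rho)H(g^{-1})}$. We choose $\lambda$ in its Weyl orbit so that $\nu$ is dominant and $\langle\sigma,\alpha\rangle\ge0$ for all positive roots $\alpha\perp\nu$.

For $I\subsetneq\Pi$, let $P_I=L_IN_I$ be the standard parabolic subgroup whose Levi factor has root system $\Sigma_I$ generated by $I$, with Weyl group $\mathsf W_I$. Put
$$K_I=K\cap L_I,\qquad \mathfrak a_I=I^\perp,\qquad A_I=\exp\mathfrak a_I,\qquad d_I(\nu)=\min_{\alpha\in\Pi\setminus I}\langle\nu,\alpha\rangle .$$
We use the second positive system
$$\Sigma_*^+=(\Sigma^+\cap\Sigma_I)\cup-(\Sigma^+\setminus\Sigma_I),$$
and mark the objects attached to it by $*$. The partial $c$-function is
$$\mathbf c_I(z)=\prod_\alpha\frac{c_\alpha(z)}{c_\alpha(\rho)},\qquad c_\alpha(z)=\frac{2^{-s}\,\Gamma(s)}{\Gamma\big(\frac{s+1}2+\frac{m_\alpha}4\big)\Gamma\big(\frac{s+m_{2\alpha}}2+\frac{m_\alpha}4\big)},\quad s=\frac{\langle z,\alpha\rangle}{\langle\alpha,\alpha\rangle},$$
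where $\alpha$ runs over the indivisible roots in $\Sigma^+\setminus\Sigma_I$. It is $\mathsf W_I$-invariant.

A *boundary state* of $\varphi$ for a positive system $\Sigma_1^+$ is a distribution $v$ on $Y$ such that
$$v(yman)=a^{\lambda-\rho_1}v(y)\quad(man\in MAN_1),\qquad\int_Kv(yk)\,dk=\varphi(y).$$

Let $\varphi,\varphi'$ have parameters $\lambda=\sigma+i\nu$ and $\lambda'=\sigma'+i\nu'$, with $d_I(\nu')>0$. Let $u$ be the boundary state of $\varphi$ for $\Sigma^+$, and $u^*$ that of $\varphi'$ for $\Sigma_*^+$. Section 2 shows that these exist and are unique, and that the following distributions are well defined:
$$W(f)=\int_Yf\,u\,\overline{\varphi'}\,dy,\qquad S(f)=\int_{K_I}\int_Yf(y)\,u(yl)\,\overline{u^*(y)}\,dy\,dl .$$
Here $W$ is the representation-theoretic Wigner distribution of [SV]. We define the **parabolic Patterson–Sullivan distribution** $PS^I$ as the restriction of $S$ to $C^\infty(Y/K_I)$, and set
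$$\widehat{PS}{}^I=\mathbf c_I(\lambda')\,PS^I .$$

We omit $I$ when $I=\emptyset$. For regular imaginary parameters, $PS$ is the distribution of [HHS]. Indeed, in their notation,
$$u\overline{u^*}(g)=e^{(i\nu-\rho)H(g)+(-iw_0\nu'-\rho)H(gw_0)}\,T(gb_+)\,\tilde T(gb_-),$$
and $d(gM)=e^{2\rho(H(g)+H(gw_0))}db\,db'\,da$.

### 1.3 New results

The norm $\|\cdot\|_m$ is the $C^m$ norm defined by a fixed basis of left-invariant vector fields.

**Theorem 1.** Let $I\subsetneq\Pi$.

(a) If $\lambda=\lambda'$ and $d_I(\nu)>0$, then $\widehat{PS}{}^I$ is $A_I$-invariant and $\widehat{PS}{}^I(1)=(\varphi,\varphi')$.

(b) There is $d_0=d_0(G)$ with the following property. For every $q\ge0$ there are $C,m$, depending only on $G$ and $q$, such that
$$\big|W(f)-\widehat{PS}{}^I(f)\big|\le\frac{C\,\|f\|_m}{d_I(\nu')\,(1+|\nu-\nu'|)^{q}}$$
for all $\Gamma$, all eigenfunctions $\varphi,\varphi'$ with $d_I(\nu')\ge d_0$, and all $f\in C^\infty(Y/K_I)$.

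**Theorem 2.** Fix $\Gamma$.

(a) Let $\varphi_j,\varphi_j'$ be eigenfunctions and $h_j\to0$. Assume that $h_j\nu_j\to\theta\in\mathfrak a_I$ and $d_I(\nu_j')\to\infty$. Then for $a\in C_c^\infty(T^*X_\Gamma)$,
$$(\mathrm{Op}_{h_j}(a)\varphi_j,\varphi_j')=\widehat{PS}{}^I_j(a\circ\Phi_\theta)+O\big(h_j+|h_j\nu_j-\theta|+d_I(\nu_j')^{-1}\big).$$

(b) Let $\varphi_j=\varphi_j'$ be any sequence of eigenfunctions with $h_j=|\nu_j|^{-1}\to0$. Pass to a subsequence along which $h_j\nu_j\to\theta$ and each $\langle\nu_j,\alpha\rangle$, $\alpha\in\Pi$, is either bounded or tends to infinity. Let $I$ be the set of $\alpha$ for which it is bounded. Along a further subsequence, $\widehat{PS}{}^I_j$ converges to an $A_I$-invariant probability measure $\mu$ on $Y/K_I$, and the lifted quantum limit is $(\Phi_\theta)_*\mu$.

For $I=\emptyset$, part (a) contains (1.1). It replaces both the regularity of the directions and the $O(h)$ hypothesis by the condition that the distance of $\nu_j'$ to the walls tends to infinity, however slowly.

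Part (b) also gives more invariance than [Si]. For example, let $G=SL_3(\mathbb R)$, and let the simple-root coordinates of $\nu$ be of sizes $T$ and $\log\log T$. Our lift is invariant under all of $A$, whereas [Si] gives a one-parameter subgroup.

For $\alpha\in\Sigma^+$ put $\Delta_\alpha=\sum_iX_{\alpha,i}^2$. Here $(X_{\alpha,i})$ is an orthonormal basis of $\mathfrak g_\alpha$ for the inner product given by the Killing form and the Cartan involution.

**Theorem 3.** Let $I=\emptyset$ and $d=d(\nu')\ge d_0$. For every $r\ge1$ and $f\in C^\infty(Y/M)$,
$$W(f)=\sum_{j=0}^{r-1}\ \sum_{\alpha_1,\dots,\alpha_j\in\Sigma^+}\frac{\widehat{PS}(\Delta_{\alpha_1}\cdots\Delta_{\alpha_j}f)}{\prod_{i=1}^j2\langle\lambda'-\eta_i,\eta_i\rangle}+O\big(d^{-r}\|f\|_m\big),$$
where $\eta_i=\alpha_1+\dots+\alpha_i$. The implied constant and $m$ depend only on $G$ and $r$.

**Theorem 4.** Let $I=\emptyset$ and $\varphi_j=\varphi_j'$.

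(a) Suppose that $|\nu_j|\to\infty$, that $\nu_j/|\nu_j|$ has a regular limit, and that $\widehat{PS}_j\to\mu$. Then $W_j(f)-\widehat{PS}_j(f)=o(1/d(\nu_j))$ for all $f$ if and only if $\mu$ is Haar measure.

(b) On some product of two compact hyperbolic surfaces there are eigenfunctions with regular imaginary parameters, $|\nu_j|\to\infty$ and $d(\nu_j)$ constant, such that no scalar multiples of $(\Phi_\theta)_*PS_j$ converge to their lifted quantum limit.

Thus, in regular directions, improving the rate is equivalent to quantum unique ergodicity. At bounded distance from a wall, the original distributions can give the wrong limit.

The proofs study one distribution on $K\times Y$. A highest weight argument shows that it concentrates on $K_I\times Y$, uniformly in the parameters. Near $K_I\times Y$ it is exactly an explicit function times $S$.

## 2. Boundary states

Fix a positive system $\Sigma_1^+$ and $z\in\mathfrak a_{\mathbb C}$. Extend $\beta\in C^\infty(K/M)$ to $G$ by $\beta_z(g)=e^{-(z+\rho_1)H_1(g)}\beta(\mathsf k_1(g))$. Left translation defines the principal series $\pi^1_z$ on $C^\infty(K/M)$. The $L^2(K)$-adjoint of $\pi_z^1(g^{-1})$ is $\pi^1_{-\bar z}(g)$. We use three standard facts.

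**(F1)** [He, Ch. IV] Parameters of eigenfunctions satisfy $|\sigma|\le|\rho|$ and $-\bar\lambda\in\mathsf W\lambda$, because the spherical function $(R(g)\varphi,\varphi)$ is positive definite.

**(F2)** [BS, Theorem 12.2] Suppose that $\langle z,\alpha\rangle\notin(-\infty,0)$ for all $\alpha\in\Sigma_1^+$. The Poisson transform $T\mapsto T(\pi_z^1(\cdot)1)$ is then a bijection from $\mathcal D'(K/M)$ onto the joint eigenfunctions on $G/K$ with parameter $z$ and at most exponential growth. By Hahn–Banach, the functions $\pi_z^1(g)1$ span a dense subspace of $C^\infty(K/M)$.

**(F3)** [Kn, Ch. VII] Let $\Sigma_2^+$ be another positive system. The integral
$$\mathcal J_z\beta(k)=\int_{N_2\cap\bar N_1}\beta_z(kn)\,dn$$
converges absolutely if $\operatorname{Re}\langle z,\alpha\rangle>0$ for all $\alpha\in\Sigma_1^+\setminus\Sigma_2^+$, and it intertwines $\pi_z^1$ with $\pi^2_z$. It continues meromorphically in $z$ as an operator on $C^\infty(K/M)$, and is holomorphic where none of these $\langle z,\alpha\rangle$ is real. Moreover, $\mathcal J_z1$ is a constant multiple of $\prod c_\alpha(z)$, taken over the indivisible $\alpha\in\Sigma_1^+\setminus\Sigma_2^+$.

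Given $\lambda$, let $J_\nu=\{\alpha\in\Pi:\alpha\perp\nu\}$. An element taking $\lambda$ to $-\bar\lambda$ fixes $\nu$, so it lies in $\mathsf W_{J_\nu}$. In particular,
$$d_I(\nu)>0\quad\Longrightarrow\quad-\bar\lambda\in\mathsf W_I\lambda.\tag{2.1}$$
Call $\Sigma^+$ *admissible* for $\varphi$, and call $\Sigma_*^+$ admissible if $d_I(\nu)>0$. An admissible system has $J_\nu$ among its simple roots, and satisfies the hypothesis of (F2) for $z=\lambda$ and $z=\bar\lambda$.

Let $\Sigma_1^+$ be admissible. The distributions on $G$ with the required $MAN_1$-equivariance are those of the form
$$v(g)=e^{(\lambda-\rho_1)H_1(g)}\,T(\mathsf k_1(g)),\qquad T\in\mathcal D'(K/M).$$
Put $U\beta(g)=\int_K\beta(k)v(gk)\,dk$. The substitution $k\mapsto\mathsf k_1(gk)$ gives
$$U\beta(g)=T(\pi^1_\lambda(g)\beta),\qquad R(g)U\beta=U\pi_\lambda^1(g)\beta .\tag{2.2}$$
By (F2) there is exactly one such $v$ with $U1=\varphi$. It is $\Gamma$-invariant by uniqueness, so it is the boundary state.

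The next lemma is a version of [Si, Theorem 2]. We give a short proof for our choice of parameter.

**Lemma 2.1.** For all $\beta\in C^\infty(K)$, we have $\|U\beta\|_{L^2(Y)}\le\|\beta\|_{L^2(K)}$.

*Proof.* Averaging over $M$, we may assume $\beta\in C^\infty(K/M)$. The $K$-average of $U\beta$ is $(\beta,1)\varphi$, so $(U\beta,\varphi)=(\beta,1)$. By (2.2),
$$(U\beta,U\pi^1_\lambda(g)1)=(\beta,\pi^1_{-\bar\lambda}(g)1).\tag{2.3}$$

Take $w\in\mathsf W_{J_\nu}$ of minimal length with $w\lambda=-\bar\lambda$. If $w$ makes a positive root $\alpha$ negative, then $\alpha\perp\nu$, so $\langle\lambda,\alpha\rangle\ge0$. Equality is impossible, since $ws_\alpha$ would be a shorter choice. By (F3), the integral
$$\mathcal A\beta(k)=\int_{\bar N_1\cap w^{-1}N_1w}\beta(kw\,\mathsf k_1(n))\,e^{-(\lambda+\rho_1)H_1(n)}\,dn$$
converges and intertwines $\pi^1_\lambda$ with $\pi^1_{-\bar\lambda}$.

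Here $H_1(n)$ lies in the span of $J_\nu$, so the exponential is positive. Normalize $dn$ so that $\mathcal A1=1$. Then $\mathcal A$ is an average of right translations, hence a contraction on $L^2(K)$. By (2.3) and the density statement in (F2), $(U\beta,U\beta')=(\beta,\mathcal A\beta')$ for all $\beta'$. Take $\beta'=\beta$. ∎

Every product of two boundary states below is, on $G$, a smooth function times the pullback of $T\otimes\overline{T'}$ under a submersion. For $S$ the submersion is
$$(l,g)\mapsto(glMAN,\ gMAN_*),$$
which is a submersion because $\bar{\mathfrak n}_I+\mathfrak k_I+\mathfrak a+\mathfrak n=\mathfrak g$. These products are therefore well defined. Changes of variables and the Leibniz rule may be checked on $G$ for smooth $T,T'$ and extended by continuity.

## 3. Concentration of the two-point distribution

Let $v,v'$ be boundary states of $\varphi,\varphi'$ for admissible systems $\Sigma_1^+,\Sigma_2^+$. Define a distribution on $K\times Y$ by
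$$\mathcal T(F)=\int_K\int_YF(k,y)\,v(y)\,\overline{v'(yk)}\,dy\,dk .$$
If $v=u$, then $\mathcal T(1\otimes f)=W(f)$. Constants in this section do not depend on $\Gamma,\varphi,\varphi'$. Put $\delta=1+|\nu-\nu'|$.

**Lemma 3.1.** We have $|\mathcal T(F)|\le C\|F\|_{m_0}$, where $m_0=2\dim K+2$.

*Proof.* Replacing $y$ by $yk_1$ and averaging gives
$$\mathcal T(F)=\int_Y\iint_{K^2}F(k_1^{-1}k_2,yk_1)\,v(yk_1)\,\overline{v'(yk_2)}\,dk_1\,dk_2\,dy .$$
Expand $F(k_1^{-1}k_2,yk_1)=\sum F_{ab}(y)\beta_a(k_1)\beta_b(k_2)$ in a real orthonormal basis of Laplace eigenfunctions on $K$. Then $\mathcal T(F)=\sum\int_YF_{ab}\,U\beta_a\,\overline{U'\beta_b}$. By Lemma 2.1, its modulus is at most $\sum\sup|F_{ab}|$. Integration by parts on $K^2$ and Weyl's law bound this sum by $C\|F\|_{m_0}$. ∎

Consider functions $p\in C^\infty(K)$ that depend on the data $(\Gamma,\varphi,\varphi')$. Call $p$ **tame** if $p\mathcal T=\mathcal D\mathcal T$ for a first-order operator $\mathcal D$ on $K\times Y$ with uniformly bounded coefficients. By this we mean that, in a left-invariant frame, the coefficients are functions of $k$ that stay in a bounded subset of $C^\infty(K)$ as the data vary. Tameness is preserved by sums, and by multiplication by functions bounded in $C^\infty(K)$.

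**Lemma 3.2.** For fixed $X\in\mathfrak p$, the function $\langle k\nu'-\nu,X\rangle$ is tame. Here $k\nu'=\mathrm{Ad}(k)\nu'$.

*Proof.* Choose $X^\flat\in\mathfrak a+\mathfrak n_1$ with $X-X^\flat\in\mathfrak k$. Let $X_k$ be the $\mathfrak k$-component of $\mathrm{Ad}(k^{-1})X^\flat$ in $\mathfrak k\oplus\mathfrak a\oplus\mathfrak n_2$. Let $\Xi$ be the vector field that acts by $X^\flat$ in $y$ and by $-X_k$ in $k$. The equivariance of $v$ and $v'$ gives
$$\Xi\,v(y)=\langle\lambda-\rho_1,X\rangle v(y),\qquad\Xi\,v'(yk)=\langle k(\lambda'-\rho_2),X\rangle v'(yk).$$
Hence
$$\langle k\nu'-\nu,X\rangle\,\mathcal T=i\big(\Xi-\langle\sigma-\rho_1+k(\sigma'-\rho_2),X\rangle\big)\mathcal T .$$
The coefficients on the right are bounded by (F1). ∎

The coordinates of $\nu'$ may have very different sizes. The next lemma separates them.

**Lemma 3.3.** The constant function $\delta$ is tame. For each $J\subsetneq\Pi$ there are fixed real functions $p_1,\dots,p_s\in C^\infty(K)$ such that:

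1. their common zero set is $K_J$, and their differentials span its conormal bundle;
2. each $d_J(\nu')p_a$ is tame.

*Proof.* Let $e_0$ be a unit vector spanning $\bigwedge^{\dim\mathfrak n_J}\mathfrak n_J\subset\bigwedge^{\dim\mathfrak n_J}\mathfrak g$. The stabilizer of its line is $P_J$, so the $G$-module it generates is $V=\mathcal U(\bar{\mathfrak n}_J)e_0$. On $V$, the group $K$ acts orthogonally and $\mathfrak p$ acts symmetrically.

Extend $e_0$ to an orthonormal basis $e_0,\dots,e_s$ of weight vectors, with weights $\xi_a$. For $a\ge1$, the difference $\xi_0-\xi_a$ is a nonempty sum of roots in $\Sigma^+\setminus\Sigma_J$. Thus, for every dominant $\eta$,
$$\langle\xi_0-\xi_a,\eta\rangle\ge d_J(\eta)\ge0\qquad(a\ge1).\tag{3.1}$$

Put $p_{ab}(k)=(ke_b,e_a)$ and $p_a=p_{a0}$. The stabilizer of $\mathbb Re_0$ in $K$ is $K_J$, and its stabilizer in $\mathfrak k$ is $\mathfrak k_J$. This proves 1.

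For an orthonormal basis $(X_i)$ of $\mathfrak p$ we have
$$\sum_i\langle k\nu'-\nu,X_i\rangle\,(X_ike_b,e_a)=\big(\langle\xi_b,\nu'\rangle-\langle\xi_a,\nu\rangle\big)\,p_{ab}(k).\tag{3.2}$$
By Lemma 3.2, this function is tame.

Put $t=\langle\xi_0,\nu'-\nu\rangle$. If $t\ge0$, take $b=0$. By (3.1), the bracket in (3.2) is at least $t$ for every $a\ge0$. So each $tp_{a0}$ is tame, and therefore so is $t=\sum_{a\ge0}p_{a0}\cdot tp_{a0}$. If $t<0$, take $a=0$. The bracket is then at most $t$ for every $b$, and we use $\sum_bp_{0b}^2=1$ in the same way.

As $J$ runs over the maximal proper subsets of $\Pi$, the weights $\xi_0$ run over a basis of $\mathfrak a$. Hence $\delta$ is tame.

We may consequently replace $\nu$ by $\nu'$ in the bracket in (3.2). This shows that $\langle\xi_0-\xi_a,\nu'\rangle p_a$ is tame, and 2 follows from (3.1). ∎

We say that a function vanishes *to order $r$* if its derivatives of order less than $r$ vanish.

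**Proposition 3.4.** Let $q,r\ge0$ be integers. For suitable $C,m$ the following hold.

(a) If $F$ vanishes to order $2r-1$ on $K_J\times Y$ (no condition if $r=0$), then
$$|\mathcal T(F)|\le C\,\delta^{-q}\,d_J(\nu')^{-r}\,\|F\|_m .$$

(b) Fix a neighbourhood $\Omega$ of $M$ in $K$. If $F=0$ on $(K_J\cup\Omega)\times Y$, then
$$|\mathcal T(F)|\le C\,d_J(\nu')^{-1}d_\emptyset(\nu')^{-r}\,\|F\|_m .$$

*Proof.* Suppose that $F$ vanishes to order $j\ge1$ on $K_J\times Y$. Taylor's formula and a partition of unity on $K$ give $F=\sum_{a\ge1}p_aF_a$, where $F_a$ vanishes to order $j-1$ and $\|F_a\|_m\le C_m\|F\|_{m+1}$. By Lemma 3.3,
$$d_J(\nu')\,\mathcal T(F)=\mathcal T\Big(\sum_a\mathcal D_a^{\,t}F_a\Big).$$
The new test function vanishes to order $j-2$. Repeat this step $r$ times, use the tameness of $\delta$ a further $q$ times, and apply Lemma 3.1. This proves (a).

For (b), multiply each $F_a$ by a fixed function that is $0$ near $M$ and $1$ outside $\Omega$. This preserves $F=\sum p_aF_a$. The new test function now vanishes near $M\times Y$, so (a) applies to it with $J=\emptyset$. ∎

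## 4. Proof of Theorem 1

In this section $v=u$ and $v'=u^*$.

### The open cell

The unimodular group $K_IN_I$ is complementary to $AN_*$, and their product is the big cell $N_IL_I\bar N_I$. Compare this decomposition of Haar measure with the one given by $G=KAN_*$. It follows that
$$K_I\times N_I\to K,\qquad(l,n)\mapsto l\,\mathsf k_*(n),$$
is a diffeomorphism onto an open set of full measure, and that $dk=e^{-2\rho_*H_*(n)}dl\,dn$. This fixes the Haar measure $dn$. Put
$$E(n)=e^{-(\bar\lambda'+\rho_*)H_*(n)} .$$

**Lemma 4.1.** For $F\in C_c^\infty(N_I\times Y)$, define $F^\natural(l\,\mathsf k_*(n),y)=F(n,yln)$ and extend by zero to $K\times Y$. Then
$$\mathcal T(F^\natural)=\int_{N_I}E(n)\,S(F(n,\cdot))\,dn .$$

*Proof.* We have $u^*(yln)=e^{(\lambda'-\rho_*)H_*(n)}u^*(yl\,\mathsf k_*(n))$. Therefore
$$\mathcal T(F^\natural)=\iiint E(n)\,F(n,yln)\,u(y)\,\overline{u^*(yln)}\,dy\,dl\,dn .$$
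Replace $y$ by $yn^{-1}l^{-1}$. Since $K_I$ normalizes $N_I$ and $u$ is $N_I$-invariant, $u(yn^{-1}l^{-1})=u(yl^{-1})$. ∎

### Proof of (a)

The group $A_I$ commutes with $K_I$. Hence, for $a\in A_I$,
$$S(R(a)f)=a^{\rho+\rho_*-\lambda-\bar\lambda}S(f).$$
Both $\rho+\rho_*$ and, by (2.1), $\lambda+\bar\lambda$ lie in the span of $I$. This proves the invariance.

For the mass, put $z=\bar\lambda$. Let $\mathcal J_z$ be the operator of (F3) from $\Sigma_*^+$ to $\Sigma^+$, which is an integral over $N_I$. It is holomorphic at $z$ because $d_I(\nu)>0$. Our normalization gives $\mathcal J_{\rho_*}1=1$, and $-\rho_*\in\mathsf W_I\rho$. By (F3) and (2.1),
$$\mathcal J_z1=\mathbf c_I(-z)=\mathbf c_I(\lambda).$$

Define two distributions on $K/M$:
$$D(\beta)=\int_{K_I}\mathcal T(\beta(l\,\cdot)\otimes1)\,dl,\qquad D'(\beta)=\int_{K_I}\mathcal J_z\beta(l)\,dl .$$
We compare them on $\beta_g=\pi_z^*(g)1$. Note that $\int_Yu(yk)\overline{\varphi'(y)}\,dy=(\varphi,\varphi')$ for every $k\in K$. Using this and (2.2), we get
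$$D(\beta_g)=\int_{K_I}\int_Yu(yl)\,\overline{\varphi'(yg)}\,dy\,dl=(\varphi,\varphi')\int_{K_I}e^{(\lambda-\rho)H(g^{-1}l)}\,dl .$$
The intertwining property gives
$$D'(\beta_g)=\mathbf c_I(\lambda)\int_{K_I}e^{(-\bar\lambda-\rho)H(g^{-1}l)}\,dl .$$

Write $g^{-1}\in KxN_I$ with $x\in L_I$. Up to a common factor, the last integrals in these two formulas are the spherical functions of $L_I$ at $x$ with parameters $\lambda$ and $-\bar\lambda$. They agree by (2.1). The density statement in (F2) now yields
$$\mathbf c_I(\lambda)D=(\varphi,\varphi')D'.$$

Choose an $M$-invariant $b\in C_c^\infty(N_I)$ with $\int bE\ne0$, and put $\beta(l\,\mathsf k_*(n))=b(n)$. Lemma 4.1 gives $D(\beta)=S(1)\int bE$. The integral defining $\mathcal J_z\beta(l)$ has compact support, so it is valid for every $z$ and gives $D'(\beta)=\int bE$. Thus $\mathbf c_I(\lambda)S(1)=(\varphi,\varphi')$. ∎

### Proof of (b)

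Write $d=d_I(\nu')$. Fix $\chi\in C_c^\infty(N_I)$ equal to $1$ near $e$, and put $c_\chi=\int\chi E\,dn$. This number depends only on $\lambda'$.

Apply Lemma 4.1 to $F(n,y)=\chi(n)f(y)$. It gives $\mathcal T(F^\natural)=c_\chi S(f)$. Since $f$ is $K_I$-invariant, $F^\natural-1\otimes f$ vanishes on $K_I\times Y$. Also $\|F^\natural\|_m\le C_m\|f\|_m$. Proposition 3.4(a) gives
$$c_\chi S(f)=W(f)+O(d^{-1}\delta^{-q}\|f\|_m),\qquad W(f)=O(\delta^{-q}\|f\|_m).\tag{4.1}$$

Now apply the same argument to the pair $(\varphi',\varphi')$ and $f=1$. In this case $F^\natural-1$ vanishes near $K_I\times Y$. By part (a) of the theorem,
$$c_\chi/\mathbf c_I(\lambda')=1+O(d^{-r})\quad\text{for every }r.\tag{4.2}$$
Choose $d_0$ so that this ratio has modulus at least $1/2$ for $d\ge d_0$. Dividing the first formula in (4.1) by the ratio proves (b). ∎

If $I=\emptyset$ and $h\nu'$ tends to a regular $\theta'$, ordinary stationary phase gives $c_\chi\sim\kappa(w_0\theta')(2\pi h)^{\dim N/2}$, as in [HHS, §5]. By (4.2), our normalization is then asymptotic to the one in (1.1).

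## 5. Proof of Theorem 2

**(a)** The geometric quantization of [HHS], with a radial cutoff $\chi_0$ equal to $1$ near $0$, is
$$\mathrm{Op}_h(a)\varphi(y)=\int_{\mathfrak p}\hat a(y,x)\,\chi_0(hx)\,\varphi(y\exp hx)\,dx,$$
where
$$\hat a(y,x)=(2\pi)^{-\dim\mathfrak p}\int_{\mathfrak p} e^{-i\langle\xi,x\rangle}a([y,\xi])\,d\xi .$$
By (2.2), $\varphi(yg)=\int_Ke^{-(\lambda+\rho)H(g^{-1}k)}u(yk)\,dk$. Insert this, replace $x$ by $kx$, and use $\hat a(y,kx)=\hat a(yk,x)$. We obtain $(\mathrm{Op}_h(a)\varphi,\varphi')=W(\tilde a)$, where
$$\tilde a(y)=\int_{\mathfrak p}\hat a(y,x)\,\chi_0(hx)\,e^{-(\lambda+\rho)H(\exp(-hx))}\,dx .$$

For $x\in\mathfrak p$, the vector $-H(\exp(-x))$ is the orthogonal projection of $x$ to $\mathfrak a$, up to $O(|x|^2)$. Since $\sigma$ and $h\nu$ are bounded,
$$\big|\chi_0(hx)e^{-(\lambda+\rho)H(\exp(-hx))}-e^{i\langle\theta,x\rangle}\big|\le C\,(h+|h\nu-\theta|)(1+|x|)^2 .$$
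By Fourier inversion, $\tilde a=a\circ\Phi_\theta+O(h+|h\nu-\theta|)$ in every $C^m(Y)$. Lemma 3.1 gives
$$(\mathrm{Op}_h(a)\varphi,\varphi')=W(a\circ\Phi_\theta)+O(h+|h\nu-\theta|).\tag{5.1}$$
For $\theta\in\mathfrak a_I$ the function $a\circ\Phi_\theta$ is $K_I$-invariant, so Theorem 1(b) applies.

**(b)** By construction $I\ne\Pi$, $\theta\in\mathfrak a_I$ and $d_I(\nu_j)\to\infty$. Theorem 1(b) and Lemma 3.1 bound $\widehat{PS}{}^I_j$ in the dual of some $C^m$. A subsequence therefore converges to a distribution $\mu$. By Theorem 1(a), $\mu$ is $A_I$-invariant and $\mu(1)=1$. By (a), the lifted quantum limit is $(\Phi_\theta)_*\mu$.

It remains to prove positivity. As in [SV], we compare with the measures $|U_j\beta|^2dy$. Let $0\le f\in C^\infty(Y/K_I)$ and let $\beta\in C^\infty(K/K_I)$ have $L^2$-norm $1$. Form $\mathcal T_j$ with $v=v'=u_j$. Then
$$\int_Yf\,|U_j\beta|^2=\mathcal T_j(F),\qquad F(k,y)=\int_K\beta(k_1)\overline{\beta(k_1k)}\,f(yk_1^{-1})\,dk_1 .$$
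On $K_I\times Y$, the function $F$ equals $f_\beta(y)=\int_K|\beta(k_1)|^2f(yk_1^{-1})\,dk_1$. Proposition 3.4(a) and Lemma 3.1 give
$$W_j(f)=\int_Yf\,|U_j\beta|^2+O_{\beta,f}\big(d_I(\nu_j)^{-1}\big)+O\big(\|f-f_\beta\|_{m_0}\big).$$
Let $j\to\infty$, and then shrink the support of $\beta$ to $K_I$. Since $f_\beta\to f$ in $C^\infty(Y)$, we get $\mu(f)\ge0$. ∎

## 6. Proof of Theorem 3

Here $I=\emptyset$, so $\rho_*=-\rho$, and $\lambda'=i\nu'$ by (2.1). The coefficients come from a Casimir recursion, like the one Harish-Chandra used for spherical functions.

For $b\in C_c^\infty(N)$ put
$$\mathcal E(b)=\mathbf c(\lambda')^{-1}\int_Nb(n)E(n^{-1})\,dn .$$
Apply Lemma 4.1 to $F(n,y)=\chi(n^{-1})f(yn^{-1})$. Then $F^\natural=1\otimes f$ near $M\times Y$, so Proposition 3.4(a) gives
$$W(f)=\mathcal E(\chi B)+O(d^{-r}\|f\|_m),\qquad B(n)=\mathbf c(\lambda')\,S(R(n)f).\tag{6.1}$$
The distribution $S$ is $M$-invariant. By Theorem 1(b) and Lemma 3.1, each $C^j$ norm of $B$ on $\operatorname{supp}\chi$ is therefore $O(\|f\|_m)$ for a suitable $m$.

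**Two bounds.** Let $\mathcal T'$ be the two-point distribution of the pair $(\varphi',\varphi')$. By Lemma 4.1 and Theorem 1(a), $\mathcal E(b)=\mathcal T'(F^\natural)$ with $F(n,y)=b(n^{-1})$. For $b$ supported in $\operatorname{supp}\chi$, Proposition 3.4 yields:

- (i) $\mathcal E(b)=O(d^{-r}\|b\|_m)$ if $b$ vanishes to order $2r-1$ at $e$.
- (ii) $\mathcal E(b)=O(d_J(\nu')^{-1}d^{-r}\|b\|_m)$ for every $r$, if $b$ vanishes near $e$ and on $N\cap L_J$.

For (ii) we need that $\mathsf k_*(n)\in K_J$ implies $n\in L_J$. In that case the coset $nMAN_*$ is fixed by $A_J$. Since $N\to G/MAN_*$ is injective and $A$-equivariant, $n$ centralizes $A_J$, as required.

**A differential equation.** For $Z\in\mathfrak a$ put $\vartheta_Zb(n)=\frac d{dt}b(e^{tZ}ne^{-tZ})|_{t=0}$, and extend complex-linearly in $Z$. Let $(Z_i)$ be an orthonormal basis of $\mathfrak a$. On right-$K$-invariant functions the Casimir operator is
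$$\sum_i(Z_i-\rho(Z_i))^2+2\sum_{\alpha>0}\Delta_\alpha-|\rho|^2 .$$
The function $g\mapsto e^{-(\bar\lambda'+\rho_*)H_*(g^{-1})}$ has eigenvalue $\langle\lambda',\lambda'\rangle-|\rho|^2$, and its value at $an$ is $a^{-\lambda'-\rho}E(n^{-1})$. On functions of this form, $Z-\rho(Z)$ acts in the variable $n$ as $-\vartheta_Z-2\rho(Z)-\lambda'(Z)$. The transpose of this operator is $\vartheta_Z-\lambda'(Z)$. Hence
$$\mathcal E(\mathcal Lb)=0,\qquad\mathcal L=\sum_i\vartheta_{Z_i}^2-2\vartheta_{\lambda'}+2\sum_{\alpha>0}\Delta_\alpha .$$

Let $P$ be a fixed polynomial on $N$, and let $(\varpi_\alpha)$ be the basis dual to $\Pi$. Then
$$[\mathcal L,\chi]P=b_0-2i\sum_{\alpha\in\Pi}\langle\nu',\alpha\rangle\,(\vartheta_{\varpi_\alpha}\chi)P,$$
where $b_0$ is independent of $\nu'$ and vanishes near $e$. For $J=\Pi\setminus\{\alpha\}$, the function $\vartheta_{\varpi_\alpha}\chi$ vanishes near $e$ and on $N\cap L_J$, and $d_J(\nu')=\langle\nu',\alpha\rangle$. So (i) and (ii) give
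$$\mathcal E(\chi\,\mathcal LP)=O(d^{-\infty}).\tag{6.2}$$

**The recursion.** Let $P$ be a nonconstant monomial in exponential root coordinates. Then $\vartheta_ZP=\xi(Z)P$, where $\xi$ is a nonempty sum of positive roots. In particular $|\langle2\lambda'-\xi,\xi\rangle|\ge2d$. By (6.2) and (4.2),
$$\mathcal E(\chi P)=\frac2{\langle2\lambda'-\xi,\xi\rangle}\sum_{\alpha>0}\mathcal E(\chi\Delta_\alpha P)+O(d^{-\infty}),\qquad\mathcal E(\chi)=1+O(d^{-\infty}).$$
Define
$$\mathcal M_j(b)=\sum_{\alpha_1,\dots,\alpha_j\in\Sigma^+}\frac{(\Delta_{\alpha_1}\cdots\Delta_{\alpha_j}b)(e)}{\prod_{i=1}^j2\langle\lambda'-\eta_i,\eta_i\rangle}.$$
The operator $\Delta_\alpha$ lowers weights by $2\alpha$, so only terms with $2\eta_j=\xi$ contribute to $\mathcal M_j(P)$. The finite sum $\sum_j\mathcal M_j(P)$ therefore satisfies the same recursion exactly. Induction on the height of $\xi$ gives
$$\mathcal E(\chi P)=\sum_j\mathcal M_j(P)+O(d^{-\infty})=\sum_{j<r}\mathcal M_j(P)+O(d^{-r}).$$

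Finally, split $B$ into its Taylor polynomial of degree $2r-2$ and a remainder. The remainder is annihilated by $\mathcal M_j$ for $j<r$, and by (i) it contributes $O(d^{-r}\|f\|_m)$ to (6.1). Since
$$(\Delta_{\alpha_1}\cdots\Delta_{\alpha_j}B)(e)=\widehat{PS}(\Delta_{\alpha_1}\cdots\Delta_{\alpha_j}f),$$
the theorem follows. ∎

## 7. Proof of Theorem 4

### Part (a)

A related criterion for surfaces, phrased through Egorov's theorem, is due to Han [Ha]. Let $\theta=\lim\nu_j/|\nu_j|$. By Theorem 3,
$$|\nu_j|\,\big(W_j(f)-\widehat{PS}_j(f)\big)\longrightarrow\sum_{\alpha>0}\frac{\mu(\Delta_\alpha f)}{2i\langle\theta,\alpha\rangle}.$$
The limit vanishes if $\mu$ is Haar measure.

Conversely, suppose that it vanishes for all $f$. By Theorem 2, we may regard $\mu$ as an $MA$-invariant probability measure on $Y$. Replacing $f$ by $R(a)f$ multiplies the term for $\alpha$ by $a^{-2\alpha}$. Hence $\mu(\Delta_\alpha f)=0$ for each $\alpha$ and all $f\in C^\infty(Y)$.

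If $\mu$ is invariant under $\exp\mathfrak g_{2\alpha}$, then $x\mapsto\mu(R(\exp x)f)$ is a bounded harmonic function on $\mathfrak g_\alpha$, hence constant. Applying this first to the roots with $2\alpha\notin\Sigma$, and then to the others, shows that $\mu$ is $N$-invariant.

Thus $\mu$ has the equivariance of a boundary state with parameter $\rho$. Its $K$-average is harmonic on $X_\Gamma$, hence constant. The injectivity in (F2) shows that $\mu$ is Haar measure. ∎

### Part (b)

There is a compact hyperbolic surface with a real eigenfunction $\psi$ of eigenvalue $\frac14+\tau^2$, where $0<\tau<\frac12$. To obtain one, transplant a compactly supported approximate eigenfunction with eigenvalue $3/8$ from the hyperbolic plane to a surface of large injectivity radius.

Since $\psi^2$ is not constant, there is an eigenfunction $f$ with eigenvalue $\Lambda>0$ and $\int f\psi^2\ne0$. We claim that
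$$\widehat{PS}_\psi(f)=\prod_{j\ge0}(1+z_j)\int f\psi^2,\qquad z_j=\frac{\Lambda/4}{(j+i\tau)(j+\frac12+i\tau)} .\tag{7.1}$$
Exact relations of this kind go back to [AZ1]. We include a proof.

In $PSL_2(\mathbb R)$ let $Z=\mathrm{diag}(\frac12,-\frac12)$, $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $n_x=e^{xX}$. Then $(Z^2-Z+X^2+\Lambda)f=0$. Since $S$ is $A$-invariant, $B(x)=S(R(n_x)f)$ satisfies
$$((1+x^2)B')'+\Lambda B=0.\tag{7.2}$$
As $\Lambda>0$, the exponents at infinity give $|B|+|xB'|=O(|x|^{-\varepsilon})$ for some $\varepsilon>0$.

Put $D(\beta)=\mathcal T(\beta\otimes f)$. By Lemma 4.1, $D$ agrees on the open cell of the circle $K/M$ with the finite measure
$$D_0(\beta)=\frac1\pi\int_{\mathbb R}\beta(\mathsf k_*(n_x))\,(1+x^2)^{-1/2-i\tau}B(-x)\,dx .$$
We show that $D=D_0$. Integration by parts on $Y$ gives $D\circ\mathcal P=0$, where
$$\mathcal P=\tilde Z^2+\tilde Z+\tilde X^2+\Lambda,\qquad\tilde Z=\pi^*_{\bar\lambda}(Z)+i\tau-\tfrac12,\qquad\tilde X=\pi^*_{\bar\lambda}(X).$$
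Near the point outside the open cell, represent $\beta$ by $t\mapsto\beta_{\bar\lambda}(w_0n_t)$. In this chart $\tilde Z=t\partial_t+2i\tau$ and $\tilde X=t(c_1t\partial_t+c_2)$ for constants $c_1,c_2$.

If $\zeta$ is a cutoff equal to $1$ near $0$, then $\mathcal P(\zeta(t/\epsilon)\beta)$ stays bounded as $\epsilon\to0$, while its support shrinks to a point. It follows that $D_0\circ\mathcal P=0$ as well. On jets at $t=0$, the operator $\mathcal P$ is triangular with diagonal entries $(j+2i\tau)^2+(j+2i\tau)+\Lambda$, $j\ge0$. These are not real, so $\mathcal P$ is invertible on jets. Since $D-D_0$ is supported at $t=0$ and annihilates the range of $\mathcal P$, it vanishes.

Put $Q(s)=\frac1\pi\int(1+x^2)^{-s}B(x)\,dx$. We have shown that $\int f\psi^2=D(1)=Q(\frac12+i\tau)$. Integration by parts in (7.2) gives
$$(4s^2-2s+\Lambda)\,Q(s)=4s^2\,Q(s+1)\qquad(\operatorname{Re}s\ge\tfrac12).$$
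The meromorphic continuation of $Q_0(s)=\frac1\pi\int(1+x^2)^{-s}dx$ satisfies the same recursion with $\Lambda=0$, and $Q_0(\frac12+i\tau)=\mathbf c(\lambda)$. Also $Q(s+j)/Q_0(s+j)\to B(0)=S(f)$ as $j\to\infty$. Iterating the two recursions proves (7.1).

The product in (7.1) is not $1$. Every $z_j$ has negative imaginary part, and $\operatorname{Re}z_j>0$ for $j\ge1$. There are two cases.

- If $\Lambda>8\tau^2$, then every factor has modulus greater than $1$.
- If $\Lambda\le8\tau^2$, then $\Lambda\le2$ and $\sum_{j\ge1}|\arg(1+z_j)|\le\frac12\sum_{j\ge1} j^{-2}<\pi$. The sum of all the arguments then lies in $(-2\pi,0)$.

Now take $\varphi_j=\phi_j\otimes\psi$, where $\phi_j$ are eigenfunctions of a second compact surface with eigenvalues tending to infinity. Pass to a subsequence with a lifted quantum limit $\omega$. By (5.1), $\omega$ assigns the values $1$ and $\int f\psi^2$ to the functions $1$ and $1\otimes f$ on the base.

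On the other hand, $\widehat{PS}_{\varphi_j}=\widehat{PS}_{\phi_j}\otimes\widehat{PS}_\psi$. By Theorem 1(a), it assigns to these functions the values $1$ and $\widehat{PS}_\psi(f)\ne\int f\psi^2$. No rescaling can match both. ∎
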